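\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand\s{\subseteq}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\dstar{\mathfrak d^*}
\renewcommand{\mid}{\mathrel{|}\allowbreak}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\h}{ht}

\title{Diamond on higher Kurepa trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

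\begin{document}
\begin{abstract}
Kostana, Rinot and Shelah proved that diamond may fail on a Kurepa tree.
We show that the situation is the opposite when the height $\kappa$ is the double successor of an uncountable cardinal.
Unless $\kappa$ is Mahlo in $\mathsf L$, diamond holds on every tree of height and size $\kappa$, whatever the cardinal arithmetic.
This is a local form of Shelah's diamond theorem: a family of subsets of $\kappa$ can be guessed iff it has at most $\kappa$ many proper initial segments.
In $\zfc$ alone, we prove the $\diamondsuit^-$ version of this statement, and we prove that diamond holds on all $\kappa$-Kurepa trees or on all $\kappa^+$-Kurepa trees.
\end{abstract}
\maketitle

\section{Introduction}
Let $\kappa$ be a regular uncountable cardinal. A sequence $\langle t_\alpha\mid\alpha<\kappa\rangle\in\prod_{\alpha<\kappa}{}^\alpha2$ \emph{guesses} a function $f:\kappa\rightarrow2$ iff $f\restriction\alpha=t_\alpha$ for stationarily many $\alpha$.
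Jensen's principle $\diamondsuit(\kappa)$ asks for one sequence that guesses all functions.
There is an evident obstruction: the functions guessed by a single sequence have, between them, at most $\kappa$ many proper initial segments.
So $\diamondsuit(\kappa)$ implies $2^{<\kappa}=\kappa$.
Jensen showed that the converse may fail at $\aleph_1$ (see \cite{DJ}).
Shelah \cite{Sh922}, concluding a long line of work surveyed in \cite{survey}, proved the converse at all larger successor cardinals.

This paper is concerned with the local form of Shelah's theorem. Can a family of functions be guessed as soon as it has at most $\kappa$ many proper initial segments?
As these segments form a tree, this is a question about the principle that Kostana, Rinot and Shelah \cite{KRS} introduced for $\kappa=\aleph_1$.

\begin{defn} A \emph{binary tree of height $\kappa$} is a downward-closed set $T\s{}^{<\kappa}2$ whose levels $T_\alpha:=T\cap{}^\alpha2$ are nonempty for all $\alpha<\kappa$.
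Its set of \emph{branches} is $\mathcal B(T):=\{b\in{}^\kappa2\mid\forall\alpha<\kappa\,(b\restriction\alpha\in T)\}$.
It is a \emph{$\kappa$-tree} iff all its levels have size $<\kappa$, and a \emph{$\kappa$-Kurepa tree} iff, in addition, $|\mathcal B(T)|>\kappa$.
\end{defn}

\begin{defn} Let $T$ be a binary tree of height $\kappa$, and let $S\s\kappa$.
\begin{itemize}
\item $\diamondsuit_S(T)$ holds iff there are nodes $t_\gamma\in T_\gamma$ such that, for each $b\in\mathcal B(T)$, the set $\{\gamma\in S\mid b\restriction\gamma=t_\gamma\}$ is stationary.
\item $\diamondsuit^-_S(T)$ holds iff there are sets $P_\gamma\in[T_\gamma]^{<\kappa}$ such that, for each $b\in\mathcal B(T)$, the set $\{\gamma\in S\mid b\restriction\gamma\in P_\gamma\}$ is stationary.
\end{itemize}
The subscript is omitted when $S=\kappa$.
\end{defn}

The main theorem of \cite{KRS} is that $\diamondsuit(T)$ may fail for an $\aleph_1$-Kurepa tree. The model can be obtained by cardinal-preserving forcing over $\mathsf L$.
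We show that nothing of the kind is possible at $\aleph_3$, $\aleph_4$, or any other double successor of an uncountable cardinal.
From now on,
$$\mu\text{ is an uncountable cardinal},\qquad\lambda:=\mu^+,\qquad\kappa:=\mu^{++}.$$

Our first result needs no hypothesis at all. The analogous statement for $\aleph_1$ is false in Jensen's model.

\begin{mainthm}\label{thma} $\diamondsuit^-(T)$ holds for every binary tree $T$ of height and size~$\kappa$.
\end{mainthm}

Kunen's passage from $\diamondsuit^-$ to $\diamondsuit$ \cite{Kunen} is not available on a tree. Indeed, $\diamondsuit^-(T)$ is trivial for the Kurepa tree of \cite{KRS}.
One way to obtain the full principle is to assume, instead of Shelah's hypothesis $2^\lambda=\kappa$, that the dominating number of ${}^\lambda\lambda$ is $\kappa$.

\begin{mainthm}\label{thmb} If $\mathfrak d_\lambda=\kappa$, then $\diamondsuit(T)$ holds for every binary tree $T$ of height and size $\kappa$.
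\end{mainthm}

Our main result makes no assumption on cardinal arithmetic or on cardinal invariants.

\begin{mainthm}\label{thmc} If $\kappa$ is not Mahlo in $\mathsf L$, then $\diamondsuit(T)$ holds for every binary tree $T$ of height and size $\kappa$, and in particular for every $\kappa$-Kurepa tree.
More generally, the conclusion follows from each of the following:
\begin{enumerate}
\item $\square_{\lambda,<\lambda}$;
\item any $\lambda$ many stationary subsets of $E^\kappa_{\omega_1}$ reflect simultaneously at stationarily many ordinals of cofinality $\lambda$.
\end{enumerate}
\end{mainthm}

Under any of these hypotheses, then, a family of functions from $\kappa$ to $2$ can be guessed by a single sequence iff it has at most $\kappa$ many proper initial segments.

Theorem~\ref{thmc} stops short of being a theorem of $\zfc$. Its proof uses a common weakening of (1) and (2), and we do not know whether that weakening can fail.
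We do show that there are never two consecutive exceptions for Kurepa trees.

\begin{mainthm}\label{thmd} $\zfc$ proves that $\diamondsuit(T)$ holds for all $\kappa$-Kurepa trees $T$, or for all $\kappa^+$-Kurepa trees $T$.
\end{mainthm}

The cases of $\aleph_2$ and of successors of uncountable limit cardinals remain open.

Like Kunen and Shelah, we collect counterexamples by recursion. Their arguments go on to code all the counterexamples by a single subset of $\kappa$.
This is impossible here: a tuple of branches is not a branch, and there may be more than $\kappa$ many tuples of nodes.
The new ingredient is a substitute for coding. Any $\mu$ many branches pass together through small sets of nodes, taken from a fixed list of length $\kappa$, whose elements are all told apart at one fixed level.
This allows us to predict a branch up to a choice among $\mu$ many nodes at that level.
We then make the right choice in one of two ways, according to whether or not $\kappa$ many functions dominate on some stationary subset of $\lambda$.

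\subsection{Organization of this paper}
Section~\ref{sec2} introduces these small sets, which we call sieves, and proves Theorem~\ref{thma}.

Section~\ref{sec3} treats the case in which there is a small dominating family, and proves Theorem~\ref{thmb}.

Section~\ref{sec4} treats the opposite case by reflecting to ordinals of cofinality $\lambda$. It contains the proofs of Theorems \ref{thmc} and~\ref{thmd}.

\section{Warm up}\label{sec2}
\subsection{Notation}
Write $E^\delta_\sigma:=\{\gamma<\delta\mid\cf(\gamma)=\sigma\}$. For a set of ordinals $C$, write $\acc(C):=\{\gamma<\sup(C)\mid\sup(C\cap\gamma)=\gamma>0\}$.
``Almost all'' means all but nonstationarily many. We fix:
\begin{itemize}
\item a surjection $e_\beta:\lambda\rightarrow\beta$ for each nonzero $\beta<\kappa$;
\item a surjection $s_\eta:\mu\rightarrow\eta$ for each nonzero $\eta<\lambda$;
\item for each $\delta\in E^\kappa_\lambda$, a club $C_\delta$ in $\delta$ with $0\notin C_\delta$, whose increasing enumeration is $\langle\delta_\epsilon\mid\epsilon<\lambda\rangle$;
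\item a binary tree $T$ of height and size $\kappa$, and a bijection $\pi:\kappa\rightarrow T$.
\end{itemize}
We use that $T$ is binary only to know that distinct nodes of a limit level have distinct restrictions to some lower level. So the proofs apply to abstract Hausdorff trees as well.

Our guesses will be made on the set
$$E:=\{\gamma\in\acc(\kappa)\mid\cf(\gamma)<\mu\text{ and }\cf(\gamma)\neq\cf(\mu)\}.$$
Since $\mu$ is uncountable, $E$ covers $E^\kappa_\omega$ or $E^\kappa_{\omega_1}$. This is the reason for assuming that $\mu$ is uncountable.

For a nonzero limit ordinal $\gamma$, say that $A$ \emph{hits $B$ at $\gamma$} iff $\sup(A\cap B\cap\gamma)=\gamma$.
The next observation is familiar from \cite{Sh922}.

\begin{lemma}\label{small} Suppose that $\gamma\in E$ and $A\s\gamma$.
\begin{enumerate}
\item If $|A|\le\mu$, then there is a $\s$-increasing sequence $\langle A^\iota\mid\iota<\cf(\mu)\rangle$ in $[A]^{<\mu}$ such that every set hit by $A$ at $\gamma$ is hit by some $A^\iota$ at $\gamma$.
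\item There is a family $\mathcal A\s[A]^{<\mu}$ of size at most $\max\{|A|,\mu\}$ such that every set hit by $A$ at $\gamma$ is hit by some member of $\mathcal A$ at $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof} Suppose that $A$ is the union of a $\s$-increasing sequence of regular length $\theta\neq\cf(\gamma)$, and that $A$ hits $B$ at $\gamma$.
Pick $c\s A\cap B$ cofinal in $\gamma$ of order-type $\cf(\gamma)$.
Some term of the sequence contains $\cf(\gamma)$ many elements of $c$, and so it hits $B$ at $\gamma$.
Clause~(1) is the case $\theta=\cf(\mu)$.
For Clause~(2), we may assume that $|A|=\lambda$. Take $\theta=\lambda$ with terms of size $\mu$, and apply Clause~(1) to each term.
\end{proof}

\subsection{Sieves}
A \emph{sieve} is a nonempty set of the form $a=T_\delta\cap\pi[e_\beta[i]]$, where $\delta<\kappa$, $0<\beta<\kappa$ and $i<\lambda$. Its \emph{height} is $\h(a):=\delta$.
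There are $\kappa$ many sieves, each of size at most $\mu$, and every member of $[T_\delta]^{\le\mu}$ is covered by a sieve of height $\delta$.
Fix a list $\langle a_\xi\mid\xi<\kappa\rangle$ of sieves in which each sieve appears cofinally often, and such that $\h(a_\xi)\le\xi$ for all $\xi$.

A node or a branch $x$ \emph{passes} a sieve $a$ iff $x\restriction\h(a)\in a$. For $X\s\gamma<\kappa$ and $\mathcal X\s\mathcal B(T)$, put
\begin{align*}
T_\gamma(X)&:=\{x\in T_\gamma\mid x\text{ passes }a_\xi\text{ for all }\xi\in X\},\\
W(\mathcal X)&:=\{\xi<\kappa\mid b\text{ passes }a_\xi\text{ for all }b\in\mathcal X\}.
\end{align*}

\begin{lemma}\label{key} For every $\mathcal X\in[\mathcal B(T)]^{\le\mu}$, there are $\beta<\kappa$ and a set $B\s W(\mathcal X)$, cofinal in $\kappa$, such that whenever $X\s\gamma<\kappa$ and $X$ hits $B$ at $\gamma$:
\begin{enumerate}
\item the map $x\mapsto x\restriction\beta$ is injective on $T_\gamma(X)$;
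\item $|T_\gamma(X)|\le\mu$.
\end{enumerate}
\end{lemma}
\begin{proof} For each $\delta\in E^\kappa_\lambda$, pick a sieve $a^\delta$ of height $\delta$ covering $\{b\restriction\delta\mid b\in\mathcal X\}$.
As $|a^\delta|\le\mu<\cf(\delta)$, there is $\beta_\delta<\delta$ such that $x\mapsto x\restriction\beta_\delta$ is injective on $a^\delta$.
By Fodor's lemma, there is $\beta$ for which $\Delta:=\{\delta\in E^\kappa_\lambda\mid\beta_\delta=\beta\}$ is cofinal in $\kappa$.
Recursively construct a cofinal $B\s\kappa$ such that
\begin{itemize}
\item for each $\xi\in B$, $a_\xi=a^\delta$ for some $\delta\in\Delta$;
\item for all $\xi<\xi'$ in $B$, $\xi<\h(a_{\xi'})$.
\end{itemize}
Then $B\s W(\mathcal X)$.

Suppose that $X\s\gamma$ hits $B$ at $\gamma$. The heights of the sieves $a_\xi$, for $\xi\in X\cap B$, are above $\beta$ and cofinal in $\gamma$.
If $x,x'\in T_\gamma(X)$ agree up to $\beta$, then they agree up to each of these heights, so $x=x'$. This gives (1).
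For any fixed $\xi\in X\cap B$, the map in (1) takes its values in $\{y\restriction\beta\mid y\in a_\xi\}$. This gives (2).
\end{proof}

We shall not know $\mathcal X$ in advance, but will meet its members one at a time. Each new branch either passes all the sieves that have survived so far, or eliminates one of them.

\begin{lemma}\label{weed} Suppose that $\langle b_j\mid j<\theta\rangle$ is a sequence of branches, and write $W_j:=W(\{b_{j'}\mid j'<j\})$.
If $A\s\gamma<\kappa$, then $b_j\restriction\gamma\in T_\gamma(A\cap W_j)$ for all but at most $|A|$ many $j<\theta$.
\end{lemma}
\begin{proof} If $j$ is an exception, then $A$ meets $W_j\setminus W_{j+1}$. These differences are pairwise disjoint.
\end{proof}

\subsection{Guessing with sets of nodes}
We prove Theorem~\ref{thma} relative to an ideal, as this form is needed in Section~\ref{sec4}.

\begin{lemma}\label{bound} Suppose that $J$ is a $\lambda$-complete ideal over $\kappa$, and that $A_\gamma\s\gamma$ for each $\gamma\in E$. Suppose that for every cofinal $B\s\kappa$,
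$$H(B):=\{\gamma\in E\mid A_\gamma\text{ hits }B\text{ at }\gamma\}\notin J.$$
Then there are sets $P_\gamma\s T_\gamma$ with $|P_\gamma|\le\max\{|A_\gamma|,\mu\}$, for $\gamma\in E$, such that $\{\gamma\in E\mid b\restriction\gamma\in P_\gamma\}\notin J$ for every $b\in\mathcal B(T)$.
\end{lemma}
\begin{proof} Suppose not. For each $\gamma\in E$, let $\mathcal A_\gamma$ be the family that Lemma~\ref{small}(2) gives for $A_\gamma$.
We choose branches $b_j$ by recursion on $j<\mu$. At stage $j$, let $W_j:=W(\{b_{j'}\mid j'<j\})$ and, for $\gamma\in E$,
$$P^j_\gamma:=\bigcup\{T_\gamma(A\cap W_j)\mid A\in\mathcal A_\gamma,\ |T_\gamma(A\cap W_j)|\le\mu\}.$$
This set has size at most $\max\{|A_\gamma|,\mu\}$. So there is a branch $b_j$ for which $X_j:=\{\gamma\in E\mid b_j\restriction\gamma\in P^j_\gamma\}$ is in $J$.

Let $B$ be given by Lemma~\ref{key} for $\{b_j\mid j<\mu\}$. As $J$ is $\mu^+$-complete, we may pick $\gamma\in H(B)\setminus\bigcup_{j<\mu}X_j$.
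Pick $A\in\mathcal A_\gamma$ that hits $B$ at $\gamma$.
Since $|A|<\mu$, Lemma~\ref{weed} provides $j<\mu$ with $b_j\restriction\gamma\in T_\gamma(A\cap W_j)$.
Since $B\s W_j$, the set $A\cap W_j$ hits $B$ at $\gamma$, and hence $|T_\gamma(A\cap W_j)|\le\mu$.
Thus $b_j\restriction\gamma\in P^j_\gamma$, contradicting $\gamma\notin X_j$.
\end{proof}

The following includes Theorem~\ref{thma}.

\begin{cor}\label{minus} $\diamondsuit^-_S(T)$ holds for every stationary $S\s E$.
\end{cor}
\begin{proof} Apply Lemma~\ref{bound} with $A_\gamma:=\gamma$, letting $J$ consist of the sets whose intersection with $S$ is nonstationary.
\end{proof}

\section{Diamond from domination}\label{sec3}
We work with a local variant of the club-dominating number of \cite{CS}.

\begin{defn} $\dstar_\lambda$ is the least size of a family $\mathcal F\s{}^\lambda\lambda$ for which there is a stationary $R\s\lambda$ with the following property:
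for every $z\in{}^\lambda\lambda$, there is $f\in\mathcal F$ such that $z(i)\le f(i)$ for almost all $i\in R$.
\end{defn}

Clearly, $\dstar_\lambda\le\mathfrak d_\lambda\le2^\lambda$.
Throughout this section, assume that $\dstar_\lambda\le\kappa$.
Fix a stationary $R\s\lambda$ and functions $d_\xi:\lambda\rightarrow\lambda\setminus\{0\}$, for $\xi<\kappa$,
such that for every $z\in{}^\lambda\lambda$ there is $\xi$ with $z(i)<d_\xi(i)$ for almost all $i\in R$.

We draw two consequences. The first is the opening step of Shelah's argument in \cite{Sh922}, with a dominating family in place of an enumeration of ${}^\lambda\lambda$.

\begin{lemma}\label{hit} For every stationary $S\s E$, there are sets $A_\gamma\in[\gamma]^{\le\mu}$, for $\gamma\in S$, such that for every cofinal $B\s\kappa$, $A_\gamma$ hits $B$ at $\gamma$ for stationarily many $\gamma\in S$.
\end{lemma}
\begin{proof} For $i<\lambda$ and $\gamma\in S$, let
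$$A^i_\gamma:=\bigcup\{e_\beta[d_\xi(i)]\mid\beta,\xi\in e_\gamma[i],\ \beta>0\}.$$
This is a subset of $\gamma$ of size at most $\mu$.
Suppose that no $i$ works. For each $i<\lambda$, fix a cofinal $B_i\s\kappa$ and a club $K_i\s\kappa$ such that $A^i_\gamma$ does not hit $B_i$ at $\gamma$ for any $\gamma\in S\cap K_i$.

For each $\alpha<\kappa$, choose a nonzero $\beta_\alpha<\kappa$ and $z_\alpha\in{}^\lambda\lambda$ such that
$$e_{\beta_\alpha}(z_\alpha(i))=\min(B_i\setminus\alpha)\quad\text{for all }i<\lambda.$$
Then choose $\xi_\alpha$ with $z_\alpha(i)<d_{\xi_\alpha}(i)$ for almost all $i\in R$.
Pick $\gamma\in S\cap\bigcap_{i<\lambda}K_i$ that is closed under the maps $\alpha\mapsto\beta_\alpha$ and $\alpha\mapsto\xi_\alpha$, and pick a cofinal $c\s\gamma$ of size $<\mu$.
There is a single $i\in R$ such that, for all $\alpha\in c$, $\beta_\alpha,\xi_\alpha\in e_\gamma[i]$ and $z_\alpha(i)<d_{\xi_\alpha}(i)$.
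Then $\min(B_i\setminus\alpha)\in A^i_\gamma$ for all $\alpha\in c$. So $A^i_\gamma$ hits $B_i$ at $\gamma$, which is a contradiction.
\end{proof}

The second is the argument by which Hyttinen \cite{Hyttinen} passes from unboundedness to agreement at successor cardinals.

\begin{lemma}\label{agree} There is a family $\mathcal K\s{}^\lambda T$ of size at most $\kappa$ such that every $y:\lambda\rightarrow T$ agrees with some $k\in\mathcal K$ at $\lambda$ many points.
\end{lemma}
\begin{proof} Let $\mathcal K$ consist of the maps $j\mapsto\pi(e_\beta(s_{d_\xi(j)}(v)))$, for $0<\beta<\kappa$, $\xi<\kappa$ and $v<\mu$.
Given $y$, write $y=\pi\circ e_\beta\circ z$ with $z\in{}^\lambda\lambda$, and find $\xi$ such that $z(j)<d_\xi(j)$ for $\lambda$ many $j$.
For each such $j$, there is $v<\mu$ with $z(j)=s_{d_\xi(j)}(v)$. A single $v$ works for $\lambda$ many $j$.
\end{proof}

The next theorem includes Theorem~\ref{thmb}.

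\begin{thm}\label{dom} If $\dstar_\lambda\le\kappa$, then $\diamondsuit_S(T)$ holds for every stationary $S\s E$.
\end{thm}
\begin{proof} Suppose that $\diamondsuit_S(T)$ fails.
Let $\mathcal K$ be given by Lemma~\ref{agree}, and partition $S$ into stationary sets $\langle S_k\mid k\in\mathcal K\rangle$.
Apply Lemma~\ref{hit} to each $S_k$ separately, to get $\langle A_\gamma\mid\gamma\in S\rangle$.
Let $\langle A^\iota_\gamma\mid\iota<\cf(\mu)\rangle$ be the sequence that Lemma~\ref{small}(1) gives for $A_\gamma$.

We choose branches $b_j$ and clubs $K_j\s\kappa$ by recursion on $j<\lambda$. At stage $j$, let $W_j:=W(\{b_{j'}\mid j'<j\})$.
For $k\in\mathcal K$ and $\gamma\in S_k$, look for the least $\iota<\cf(\mu)$ such that exactly one element of $T_\gamma(A^\iota_\gamma\cap W_j)$ extends $k(j)$, and let $t^j_\gamma$ be that element.
If there is no such $\iota$, let $t^j_\gamma\in T_\gamma$ be arbitrary.
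As $\diamondsuit_S(T)$ fails, there are a branch $b_j$ and a club $K_j$ such that
$$b_j\restriction\gamma\neq t^j_\gamma\quad\text{for all }\gamma\in S\cap K_j.$$

For each $\theta<\lambda$, let $\beta_\theta$ and $B_\theta$ be given by Lemma~\ref{key} for $\{b_j\mid j<\theta\}$.
Put $\beta:=\sup_{\theta<\lambda}\beta_\theta$, so that $\beta<\kappa$.
Pick $k\in\mathcal K$ for which
$$U:=\{j<\lambda\mid k(j)=b_j\restriction\beta\}$$
has size $\lambda$, and then pick $\theta<\lambda$ with $|U\cap\theta|=\mu$.

Choose $\gamma\in S_k\cap\bigcap_{j<\theta}K_j$ above $\beta$ such that $A_\gamma$ hits $B_\theta$ at $\gamma$.
Choose $\iota^*$ such that $A^{\iota^*}_\gamma$ hits $B_\theta$ at $\gamma$.
Since $|A^{\iota^*}_\gamma|<\mu$, Lemma~\ref{weed} provides $j\in U\cap\theta$ with
$$b_j\restriction\gamma\in T_\gamma(A^{\iota^*}_\gamma\cap W_j).$$
As $j\in U$, this node extends $k(j)$, and $k(j)\in T_\beta$.
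As $B_\theta\s W_j$, the set $A^{\iota^*}_\gamma\cap W_j$ hits $B_\theta$ at $\gamma$.
So, by Lemma~\ref{key}(1) and as $\beta\ge\beta_\theta$, no other element of $T_\gamma(A^{\iota^*}_\gamma\cap W_j)$ extends $k(j)$.

It follows that $t^j_\gamma$ was defined by means of some $\iota\le\iota^*$.
But $A^\iota_\gamma\s A^{\iota^*}_\gamma$, so $b_j\restriction\gamma$ is an element of $T_\gamma(A^\iota_\gamma\cap W_j)$ extending $k(j)$.
Therefore $t^j_\gamma=b_j\restriction\gamma$, contradicting $\gamma\in S\cap K_j$.
\end{proof}

\section{Diamond from reflection}\label{sec4}
\subsection{When domination fails}\label{nodom}
If $\dstar_\lambda>\kappa$, then $\kappa$ many objects on $\lambda$ can be guessed simultaneously. The tree may have more than $\kappa$ many branches, but these have only $\kappa$ many restrictions to levels of cofinality $\lambda$.
We shall guess those restrictions. This is related to the arguments of \cite[\S2.4]{KRS}, where the cardinal invariant is compared with the number of branches itself.

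The three lemmas of this subsection are valid for $\mu=\aleph_0$ as well.
For a club $D\s\lambda$ with $0\in D$, and for $i<\lambda$, write
$$i^-_D:=\max(D\cap(i+1))\quad\text{and}\quad i^+_D:=\min(D\setminus(i+1)).$$

\begin{lemma}\label{club} Suppose that $\dstar_\lambda>\kappa$, that $\mathcal F\in[{}^\lambda\lambda]^{\le\kappa}$, and that $\langle R_i\mid i<\lambda\rangle$ is a sequence of pairwise disjoint stationary subsets of $\lambda$.
Then there is a club $D\s\lambda$ with $0\in D$ such that, for all $f\in\mathcal F$ and $i<\lambda$, there are stationarily many $\alpha\in R_i\cap D$ with $f(\alpha)<\alpha^+_D$.
\end{lemma}
\begin{proof} For each $i$, there is $g_i\in{}^\lambda\lambda$ such that $\{\alpha\in R_i\mid f(\alpha)<g_i(\alpha)\}$ is stationary for every $f\in\mathcal F$.
Let $g\in{}^\lambda\lambda$ agree with $g_i$ on $R_i$ for all $i$, and put $D:=\{\alpha<\lambda\mid g[\alpha]\s\alpha\}$.
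\end{proof}

\begin{lemma}\label{partial} Suppose that $\dstar_\lambda>\kappa$, and that $\mathcal R$ is a family of at most $\kappa$ many partial functions from $\lambda$ to $\lambda$, each with cofinal domain.
Then there is $h:\lambda\rightarrow\lambda$ such that $h\cap r\neq\emptyset$ for every $r\in\mathcal R$.
\end{lemma}
\begin{proof} Fix pairwise disjoint stationary subsets $\langle R_v\mid v<\lambda\rangle$ of $\lambda$.
For $r\in\mathcal R$ and $\alpha<\lambda$, let $f_r(\alpha):=\max\{i,r(i)\}$, where $i:=\min(\dom(r)\setminus\alpha)$.
Let $D$ be given by Lemma~\ref{club} for $\{f_r\mid r\in\mathcal R\}$.
For each $r$, there are then cofinally many $i\in\dom(r)$ with $r(i)<i^+_D$. So there is $v_r<\mu$ for which
$$I_r:=\{i\in\dom(r)\mid r(i)=s_{i^+_D}(v_r)\}$$
is cofinal in $\lambda$.

Apply Lemma~\ref{club} again, to the functions $\alpha\mapsto\min(I_r\setminus\alpha)$, to get a club $D'$.
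Let $h(i):=s_{i^+_D}(v)$ if $i^-_{D'}\in R_v$ with $v<\mu$, and let $h(i):=0$ otherwise.
Given $r$, pick $\alpha\in R_{v_r}\cap D'$ such that $i:=\min(I_r\setminus\alpha)$ is below $\alpha^+_{D'}$.
Then $i^-_{D'}=\alpha$, and hence $h(i)=r(i)$.
\end{proof}

Suppose that we are given $F:\kappa\rightarrow\lambda$ and maps $p_\gamma:\lambda\rightarrow T_\gamma$, for $\gamma<\kappa$.
For $\delta\in E^\kappa_\lambda$ and $x\in T_\delta$, define a partial function $r_x$ from $\lambda$ to $\lambda$ by letting $r_x(i)$ be the least $\eta$, if there is one, such that
$$\{\gamma<\delta\mid F(\gamma)=i\text{ and }x\restriction\gamma=p_\gamma(\eta)\}\text{ is stationary in }\delta.$$

\begin{lemma}\label{finish} Suppose that $\dstar_\lambda>\kappa$. Suppose that $F$ and $\langle p_\gamma\mid\gamma<\kappa\rangle$ are such that, for every $b\in\mathcal B(T)$, there are stationarily many $\delta\in E^\kappa_\lambda$ for which $\dom(r_{b\restriction\delta})$ is cofinal in $\lambda$.
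Then $\diamondsuit(T)$ holds.
\end{lemma}
\begin{proof} As $|T|=\kappa$, Lemma~\ref{partial} provides a function $h$ that meets every $r_x$ with cofinal domain. Put $t_\gamma:=p_\gamma(h(F(\gamma)))$.

Given a branch $b$ and a club $K\s\kappa$, pick $\delta\in\acc(K)\cap E^\kappa_\lambda$ for which $r:=r_{b\restriction\delta}$ has cofinal domain. Pick $i$ with $h(i)=r(i)$.
As $K\cap\delta$ is a club in $\delta$, there is $\gamma\in K\cap\delta$ with $F(\gamma)=i$ and $b\restriction\gamma=p_\gamma(r(i))=t_\gamma$.
\end{proof}

\subsection{Gradings}
To apply Lemma~\ref{finish}, we need one function on $\kappa$ that takes many values on the clubs of many ordinals of cofinality $\lambda$.

\begin{defn}\label{grading} A \emph{grading} of $\kappa$ consists of a regular cardinal $\sigma<\mu$ other than $\cf(\mu)$, sets $D_\gamma\in[\gamma]^{\le\mu}$ for $\gamma\in E^\kappa_\sigma$, and a function $G:\kappa\rightarrow\lambda$,
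such that for stationarily many $\delta\in E^\kappa_\lambda$, for every club $C$ in $\delta$,
$$\sup\{G(\gamma)\mid\gamma\in E^\delta_\sigma,\ D_\gamma\text{ hits }C\text{ at }\gamma\}=\lambda.$$
\end{defn}

Recall that $\square_{\lambda,<\lambda}$ provides, for each $\gamma\in\acc(\kappa)$, a nonempty family $\mathcal C_\gamma$ of fewer than $\lambda$ clubs in $\gamma$, each of order-type at most $\lambda$,
such that $C\cap\bar\gamma\in\mathcal C_{\bar\gamma}$ whenever $C\in\mathcal C_\gamma$ and $\bar\gamma\in\acc(C)$.

\begin{prop}\label{sources} Each of the following implies that $\kappa$ has a grading:
\begin{enumerate}
\item $\square_{\lambda,<\lambda}$;
\item for some uncountable regular $\sigma<\mu$ other than $\cf(\mu)$, there are $\lambda$ many pairwise disjoint subsets of $E^\kappa_\sigma$ that reflect simultaneously at stationarily many points of $E^\kappa_\lambda$;
\item any $\lambda$ many stationary subsets of $E^\kappa_{\omega_1}$ reflect simultaneously at stationarily many points of $E^\kappa_\lambda$.
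\end{enumerate}
\end{prop}
\begin{proof} In each case, $G$ is $0$ wherever it is not specified.

(1) Take any regular $\sigma<\mu$ other than $\cf(\mu)$. For $\gamma\in E^\kappa_\sigma$, all members of $\mathcal C_\gamma$ have order-type $<\lambda$.
Let $D_\gamma:=\bigcup\mathcal C_\gamma$ and $G(\gamma):=\sup\{\otp(C)\mid C\in\mathcal C_\gamma\}$.
Given $\delta\in E^\kappa_\lambda$ and a club $C$ in $\delta$, fix $C'\in\mathcal C_\delta$.
For every $\gamma\in\acc(C\cap C')\cap E^\delta_\sigma$, $D_\gamma$ hits $C$ at $\gamma$ and $G(\gamma)\ge\otp(C'\cap\gamma)$.

(2) Let $G$ take the value $i$ on the $i^{\text{th}}$ set, and let $D_\gamma$ be a club in $\gamma$ of order-type $\sigma$.
As $\sigma$ is uncountable, $D_\gamma$ hits a club $C$ at $\gamma$ whenever $\gamma\in\acc(C)$.

(3) If $\cf(\mu)\neq\omega_1$, then (2) holds with $\sigma=\omega_1$. So assume that $\cf(\mu)=\omega_1$, and take $\sigma:=\omega$.
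For each $\zeta\in E^\kappa_{\omega_1}$, fix a club $c_\zeta\s\zeta\setminus\{0\}$ of order-type $\omega_1$.
As $\omega_1<\lambda$, there is $i<\lambda$ for which
$$S:=\{\zeta\in E^\kappa_{\omega_1}\mid\forall\gamma\in c_\zeta\,(c_\zeta\cap\gamma\s e_\gamma[i])\}$$
is stationary.
Applying Fodor's lemma to the maps $\zeta\mapsto\min(c_\zeta\setminus\alpha)$, we find distinct ordinals $\langle\beta_\eta\mid\eta<\lambda\rangle$ such that each $S_\eta:=\{\zeta\in S\mid\beta_\eta\in c_\zeta\}$ is stationary.
For $\gamma\in E^\kappa_\omega$, let $D_\gamma:=e_\gamma[i]$ and $G(\gamma):=\sup\{\eta\mid\beta_\eta\in D_\gamma\}$. Note that $G(\gamma)<\lambda$.

Suppose that all the $S_\eta$ reflect at $\delta$. Given a club $C$ in $\delta$ and $\eta<\lambda$, pick $\zeta\in S_\eta\cap\acc(C)$, and then $\gamma\in\acc(c_\zeta\cap C)$ above $\beta_\eta$.
Then $\cf(\gamma)=\omega$ and $c_\zeta\cap\gamma\s D_\gamma$. So $D_\gamma$ hits $C$ at $\gamma$, and $G(\gamma)\ge\eta$.
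\end{proof}

Clause~(2) lies just beyond a $\zfc$ theorem of Levine and Rinot \cite[Theorem~A]{LR}. They proved that, for all regular $\sigma<\theta<\lambda$, the set $E^\kappa_\sigma$ splits into $\theta$ many sets that reflect simultaneously at stationarily many points of $E^\kappa_\theta$.
Clause~(2) asks for the case $\theta=\lambda$.

\subsection{The main theorem}
Jensen \cite{Jensen} proved that if $\lambda^+$ is not Mahlo in $\mathsf L$, then $\square_\lambda$ holds, and hence so does $\square_{\lambda,<\lambda}$.
By Proposition~\ref{sources}, Theorem~\ref{thmc} is therefore a consequence of the following.

\begin{thm}\label{main} If $\kappa$ has a grading, then $\diamondsuit(T)$ holds.
\end{thm}
\begin{proof} By Theorem~\ref{dom}, we may assume that $\dstar_\lambda>\kappa$.
Fix a grading, and let $\Delta\s E^\kappa_\lambda$ be the stationary set from Definition~\ref{grading}. For $\delta\in\Delta$, put
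$$Z_\delta:=\{\gamma\in E^\delta_\sigma\mid D_\gamma\text{ hits }C_\delta\text{ at }\gamma\}.$$
Note that $Z_\delta\s C_\delta\cap E$.
Call a function $g:\kappa\rightarrow\lambda$ \emph{unbounded on} $Z\s\delta$ iff $\{\gamma\in Z\mid g(\gamma)\ge\eta\}$ is stationary in $\delta$ for every $\eta<\lambda$.
Applying Definition~\ref{grading} to subclubs of $C_\delta$, we see that $G$ is unbounded on $Z_\delta$ for every $\delta\in\Delta$.

\begin{claim}\label{cases} There are a stationary $\Delta'\s\Delta$, sets $Z'_\delta\s Z_\delta$ for $\delta\in\Delta'$, a function $G':\kappa\rightarrow\lambda$, and sets $A_\gamma\s\gamma$ for $\gamma\in E$, such that:
\begin{enumerate}
\item[(a)] for all $\delta\in\Delta'$, $G'$ is unbounded on $Z'_\delta$;
\item[(b)] for all $\delta\in\Delta'$ and every cofinal $B\s\delta$, $A_\gamma$ hits $B$ at $\gamma$ for almost all $\gamma\in Z'_\delta$;
\item[(c)] if $g:\kappa\rightarrow\lambda$ satisfies $g(\gamma)<\max\{|A_\gamma|,\mu\}$ for all $\gamma\in E$, then for almost all $\delta\in\Delta'$, the set $\{\delta_\epsilon\in Z'_\delta\mid g(\delta_\epsilon)\ge\epsilon\}$ is nonstationary in $\delta$.
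\end{enumerate}
\end{claim}
\begin{proof} Suppose first that for every $g:\kappa\rightarrow\lambda$ and almost all $\delta\in\Delta$, the set $\{\delta_\epsilon\in Z_\delta\mid g(\delta_\epsilon)\ge\epsilon\}$ is nonstationary in $\delta$.
Then $\Delta':=\Delta$, $Z'_\delta:=Z_\delta$, $G':=G$ and $A_\gamma:=\gamma$ are as required.

Otherwise, there are $G':\kappa\rightarrow\lambda$ and a stationary $\Delta'\s\Delta$ such that
$$Z'_\delta:=\{\delta_\epsilon\in Z_\delta\mid G'(\delta_\epsilon)\ge\epsilon\}$$
is stationary in $\delta$ for all $\delta\in\Delta'$. This gives (a).
For $\gamma\in E^\kappa_\sigma$, let
$$A_\gamma:=\bigcup\{e_\beta[G'(\gamma)]\mid\beta\in D_\gamma\setminus\{0\}\},$$
and let $A_\gamma:=\emptyset$ for all other $\gamma\in E$.
These sets have size at most $\mu$, so (c) is trivial.

For (b), let $\delta\in\Delta'$, let $B$ be cofinal in $\delta$, and write $\beta_\eta:=\min(B\setminus\delta_\eta)$ for $\eta<\lambda$.
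For club many limit $\epsilon<\lambda$, the following hold for all $\eta,\eta'<\epsilon$:
\begin{itemize}
\item $\beta_\eta<\delta_\epsilon$;
\item if $\beta_\eta<\delta_{\eta'}$, then $\beta_\eta\in e_{\delta_{\eta'}}[\epsilon]$.
\end{itemize}
Suppose that $\gamma=\delta_\epsilon$ is in $Z'_\delta$ for such an $\epsilon$, and let $\eta<\epsilon$.
As $D_\gamma$ hits $C_\delta$ at $\gamma$, there is $\eta'<\epsilon$ with $\delta_{\eta'}\in D_\gamma$ and $\beta_\eta<\delta_{\eta'}$.
As $G'(\gamma)\ge\epsilon$, it follows that $\beta_\eta\in A_\gamma$. So $A_\gamma$ hits $B$ at $\gamma$.
\end{proof}

Given $F:\kappa\rightarrow\lambda$, $\delta\in\Delta'$ and $X\s\kappa$, write
$$V^F_\delta(X):=\{i<\lambda\mid\{\gamma\in X\cap Z'_\delta\mid F(\gamma)=i\}\text{ is stationary in }\delta\}.$$
The next claim is an application of Ulam's matrix, like the one in the proof of \cite[Theorem~3.5]{LR}.

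\begin{claim}\label{ulam} There is $F:\kappa\rightarrow\lambda$ such that $V^F_\delta(\kappa)$ is cofinal in $\lambda$ for stationarily many $\delta\in\Delta'$.
\end{claim}
\begin{proof} For $v<\mu$, let $F_v(\gamma):=s_{G'(\gamma)+1}(v)$. Fix $\delta\in\Delta'$.
For each $\eta<\lambda$, the stationary set $\{\gamma\in Z'_\delta\mid G'(\gamma)\ge\eta\}$ is covered by the $\mu$ many sets $F_v^{-1}\{\eta\}$.
As $\cf(\delta)>\mu$, we get $\eta\in V^{F_v}_\delta(\kappa)$ for some $v$.
A single $v=v_\delta$ works for $\lambda$ many $\eta$. Now stabilize $v_\delta$ on a stationary set of $\delta$'s.
\end{proof}

Fix such an $F$, and let
$$J:=\{X\s\kappa\mid V^F_\delta(X)\text{ is bounded in }\lambda\text{ for almost all }\delta\in\Delta'\}.$$
For every $\delta\in\Delta'$, the operation $V^F_\delta$ commutes with unions of $\mu$ many sets. So $J$ is a $\lambda$-complete ideal.

Let $B\s\kappa$ be cofinal, and let $H(B)$ be as in Lemma~\ref{bound}.
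By (b), $V^F_\delta(H(B))=V^F_\delta(\kappa)$ for all $\delta\in\Delta'\cap\acc(B)$. So $H(B)\notin J$, by Claim~\ref{ulam}.
Thus Lemma~\ref{bound} applies, and provides a sequence $\langle P_\gamma\mid\gamma\in E\rangle$.
Choose maps $p_\gamma:\lambda\rightarrow T_\gamma$, for $\gamma<\kappa$, such that
$$P_\gamma\s p_\gamma[\max\{|A_\gamma|,\mu\}]\quad\text{for all }\gamma\in E.$$

We verify the hypothesis of Lemma~\ref{finish}. Let $b\in\mathcal B(T)$, so that $X:=\{\gamma\in E\mid b\restriction\gamma\in P_\gamma\}$ is not in $J$.
For $\gamma\in X$, let $g(\gamma)$ be the least $\eta$ with $b\restriction\gamma=p_\gamma(\eta)$. Let $g$ be $0$ elsewhere.
By (c), there are stationarily many $\delta\in\Delta'$ such that
\begin{itemize}
\item $V^F_\delta(X)$ is cofinal in $\lambda$, and
\item $g(\delta_\epsilon)<\epsilon$ for almost all $\delta_\epsilon\in Z'_\delta$.
\end{itemize}
Consider such a $\delta$, and let $i\in V^F_\delta(X)$.
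By Fodor's lemma in $\lambda$, the function $g$ is constant on a stationary subset of $\{\gamma\in X\cap Z'_\delta\mid F(\gamma)=i\}$.
This means that $i\in\dom(r_{b\restriction\delta})$.
So $\dom(r_{b\restriction\delta})$ is cofinal in $\lambda$, and Lemma~\ref{finish} yields $\diamondsuit(T)$.
\end{proof}

\subsection{Ramifications}
When the levels of $T$ have size at most $\lambda$, the second half of the dichotomy can sometimes do without sieves, and then every cofinality is available.
Like the lemmas of Subsection~\ref{nodom}, the next proposition is valid for $\mu=\aleph_0$ as well.

\begin{prop}\label{uniform} Suppose that $\dstar_\lambda>\kappa$ and that $T$ is a $\kappa$-tree.
Suppose that there are $G:\kappa\rightarrow\lambda$ and a stationary $R\s\lambda$ such that, for every $\delta\in E^\kappa_\lambda$, $G(\delta_\epsilon)\ge\epsilon$ for almost all $\epsilon\in R$.
Then $\diamondsuit(T)$ holds.
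\end{prop}
\begin{proof} Fix surjections $q_\gamma:\lambda\rightarrow T_\gamma$, and partition $R$ into stationary sets $\langle R_i\mid i<\lambda\rangle$.
For $\delta\in E^\kappa_\lambda$ and $x\in T_\delta$, define $f_x\in{}^\lambda\lambda$ by
$$f_x(\epsilon):=\max\{G(\delta_\epsilon),\ \min q_{\delta_\epsilon}^{-1}\{x\restriction\delta_\epsilon\}\}.$$
Let $D$ be given by Lemma~\ref{club} for these functions.
Let $F(\gamma):=i$ if $G(\gamma)^-_D\in R_i$, and let $F(\gamma):=0$ if there is no such $i$.
Choose $p_\gamma:\lambda\rightarrow T_\gamma$ with $p_\gamma[\mu]=q_\gamma[G(\gamma)^+_D]$.

Let $\delta\in E^\kappa_\lambda$, $x\in T_\delta$ and $i<\lambda$. There are stationarily many $\epsilon\in R_i\cap D$ with $\epsilon\le G(\delta_\epsilon)\le f_x(\epsilon)<\epsilon^+_D$.
For each of them, $F(\delta_\epsilon)=i$ and $x\restriction\delta_\epsilon\in p_{\delta_\epsilon}[\mu]$.
As $\mu<\cf(\delta)$, it follows that $i\in\dom(r_x)$. So Lemma~\ref{finish} applies.
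\end{proof}

The following includes Theorem~\ref{thmd}. The ordinals $i_\zeta$ and $\rho_\zeta$ in its proof come from Shelah's construction of partial squares in \cite{Sh351}.

\begin{thm} At least one of the following holds:
\begin{enumerate}
\item $\diamondsuit(T)$ holds for every binary tree $T$ of height and size $\kappa$;
\item $\diamondsuit(T)$ holds for every binary $\kappa^+$-tree $T$.
\end{enumerate}
\end{thm}
\begin{proof} Fix surjections $u_\gamma:\kappa\rightarrow\gamma$ for all nonzero $\gamma<\kappa^+$.
For each $\delta\in E^{\kappa^+}_\kappa$, fix the increasing enumeration $\langle\delta_\epsilon\mid\epsilon<\kappa\rangle$ of a club in $\delta$ that omits $0$.

Let $\zeta\in E^{\kappa^+}_\lambda$, and fix a club $c_\zeta\s\zeta\setminus\{0\}$ of order-type $\lambda$.
For each pair $\gamma<\gamma'$ from $c_\zeta$, club many $i<\kappa$ satisfy
$$\gamma\in u_{\gamma'}[i]\quad\text{and}\quad u_{\gamma'}[i]\cap\gamma=u_\gamma[i].$$
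So some $i_\zeta<\kappa$ works for all pairs.
The map $\gamma\mapsto\otp(u_\gamma[i_\zeta])$ is then strictly increasing and continuous on $c_\zeta$.
Let $\rho_\zeta$ be its supremum, an ordinal of cofinality $\lambda$ below $\kappa$.
Define $G:\kappa^+\rightarrow\kappa$ by $G(\zeta):=\max\{i_\zeta,\rho_\zeta\}$ on $E^{\kappa^+}_\lambda$, and by $0$ elsewhere.

Suppose first that, for every $\delta\in E^{\kappa^+}_\kappa$, $G(\delta_\epsilon)\ge\epsilon$ for almost all $\epsilon\in E^\kappa_\lambda$.
Apply our results with $(\lambda,\kappa,\kappa^+)$ in the role of $(\mu,\lambda,\kappa)$.
If $\dstar_\kappa\le\kappa^+$, then (2) follows from Theorem~\ref{dom}. If $\dstar_\kappa>\kappa^+$, then (2) follows from Proposition~\ref{uniform}.

Otherwise, by Fodor's lemma, there are $\delta\in E^{\kappa^+}_\kappa$, a stationary $S\s E^\kappa_\lambda$ and a pair $(i,\rho)$ such that $(i_{\delta_\zeta},\rho_{\delta_\zeta})=(i,\rho)$ for all $\zeta\in S$.
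We construct a grading of $\kappa$, so that (1) will follow from Theorem~\ref{main}.
Let $\sigma<\mu$ be regular and other than $\cf(\mu)$, and let $c$ be a club in $\rho$ of order-type $\lambda$.
For $\epsilon<\kappa$, write $N_\epsilon:=u_{\delta_\epsilon}[i]$. If $\otp(N_\epsilon)<\rho$, put
\begin{align*}
G'(\epsilon)&:=\otp(c\cap\otp(N_\epsilon)),\\
D_\epsilon&:=\{\eta<\epsilon\mid\delta_\eta\in N_\epsilon\text{ and }\otp(N_\epsilon\cap\delta_\eta)\in c\}.
\end{align*}
Otherwise, put $G'(\epsilon):=0$ and $D_\epsilon:=\emptyset$. In both cases, $G'(\epsilon)<\lambda$ and $|D_\epsilon|\le\mu$.

Let $\zeta\in S$, and let $C$ be a club in $\zeta$. Then
$$C^*:=\{\eta\in C\mid\delta_\eta\in c_{\delta_\zeta}\text{ and }\otp(N_\eta)\in c\}$$
is a club in $\zeta$, on which $G'$ is strictly increasing.
For $\eta<\epsilon$ in $C^*$, we have $\delta_\eta\in N_\epsilon$ and $N_\epsilon\cap\delta_\eta=N_\eta$, so that $\eta\in D_\epsilon$.
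Hence $D_\epsilon$ hits $C$ at $\epsilon$ for every $\epsilon\in\acc(C^*)\cap E^\zeta_\sigma$, and $G'$ is unbounded in $\lambda$ on the set of these $\epsilon$.
So $\sigma$, $\langle D_\epsilon\mid\epsilon\in E^\kappa_\sigma\rangle$ and $G'$ form a grading of $\kappa$.
\end{proof}

Proposition~\ref{uniform} also restricts the models in which diamond could fail on an $\aleph_2$-Kurepa tree.

\begin{cor} If $\aleph_2$ is not Mahlo in $\mathsf L$ and $\diamondsuit(T)$ fails for some $\aleph_2$-tree $T$, then $\dstar_{\aleph_1}\le\aleph_2<2^{\aleph_1}$.
\end{cor}
\begin{proof} As $\diamondsuit(\aleph_2)$ fails, Shelah's theorem gives $2^{\aleph_1}>\aleph_2$.
Fix a $\square_{\omega_1}$-sequence, and for $\gamma\in E^{\omega_2}_\omega$, let $G(\gamma)$ be the order-type of its $\gamma^{\text{th}}$ club. Let $G$ be $0$ elsewhere.
By coherence, for every $\delta\in E^{\omega_2}_{\omega_1}$, $G(\delta_\epsilon)=\epsilon$ for club many $\epsilon<\omega_1$.
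So Proposition~\ref{uniform} rules out $\dstar_{\aleph_1}>\aleph_2$.
\end{proof}

Next, Theorem~\ref{thma} converts branches into almost disjoint stationary sets, in $\zfc$.

\begin{cor} Suppose that $\chi>\kappa$ is regular, and that some binary tree of height and size $\kappa$ has at least $\chi$ many branches.
Then every stationary $S\s E$ has $\chi$ many stationary subsets whose pairwise intersections are bounded.
\end{cor}
\begin{proof} Let $T$ be such a tree. By Corollary~\ref{minus}, there are maps $p_\gamma:\lambda\rightarrow T_\gamma$ such that, for each branch $b$, there is $i_b<\lambda$ for which $S_b:=\{\gamma\in S\mid b\restriction\gamma=p_\gamma(i_b)\}$ is stationary.
There are $\chi$ many branches with the same $i_b$.
For two of them, $b$ and $b'$, the set $S_b\cap S_{b'}$ is bounded by the level at which they split.
\end{proof}

We end with the cases that our methods leave open.

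\begin{question} Does $\zfc$ prove that every double successor of an uncountable cardinal has a grading?
\end{question}

A positive answer would remove all hypotheses from Theorem~\ref{thmc}.

\begin{question} Can $\diamondsuit(T)$ fail for an $\aleph_2$-Kurepa tree? Can it fail for a $\nu^+$-Kurepa tree, where $\nu$ is an uncountable limit cardinal?
\end{question}

\begin{thebibliography}{99}
\bibitem{CS} J.~Cummings and S.~Shelah, \emph{Cardinal invariants above the continuum}, Ann. Pure Appl. Logic \textbf{75} (1995), 251--268.
\bibitem{DJ} K.~J. Devlin and H.~Johnsbr{\aa}ten, \emph{The Souslin problem}, Lecture Notes in Mathematics 405, Springer, 1974.
\bibitem{Hyttinen} T.~Hyttinen, \emph{Cardinal invariants and eventually different functions}, Bull. London Math. Soc. \textbf{38} (2006), 34--42.
\bibitem{Jensen} R.~B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic \textbf{4} (1972), 229--308.
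\bibitem{KRS} Z.~Kostana, A.~Rinot and S.~Shelah, \emph{Diamond on Kurepa trees}, arXiv:2404.02715, 2024.
\bibitem{Kunen} K.~Kunen, \emph{Set theory: an introduction to independence proofs}, North-Holland, 1980.
\bibitem{LR} M.~Levine and A.~Rinot, \emph{Partitioning a reflecting stationary set}, Proc. Amer. Math. Soc. \textbf{148} (2020), 3551--3565; arXiv:1907.08581.
\bibitem{survey} A.~Rinot, \emph{Jensen's diamond principle and its relatives}, Set theory and its applications, Contemp. Math. 533, Amer. Math. Soc., 2011, 125--156.
\bibitem{Sh351} S.~Shelah, \emph{Reflecting stationary sets and successors of singular cardinals}, Arch. Math. Logic \textbf{31} (1991), 25--53.
\bibitem{Sh922} S.~Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2151--2161.
\end{thebibliography}
\end{document}
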